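\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notas}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}

\begin{document}
\title[The optimal small delay condition for Nicholson systems]
{The optimal small delay condition for almost periodic compartmental Nicholson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novo, Obaya, Sanz and Villarragut proved that a persistent almost periodic
Nicholson system has a globally attracting positive almost periodic solution if
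$r_i\sup_t\beta_i(t)\exp\int_{t-r_i}^t d_i<e$ on each patch. The best constant
in this condition is determined. It is the value $\kappa$ of an explicit
variational problem, and $36.5<\kappa<37.3$. An integral form of the condition
is shown to be enough, the value $\kappa$ itself is allowed, and the attraction
is exponential. Conversely, for all constants $\beta>d>0$ and $r>0$ with
$r\beta e^{dr}>\kappa$, a periodic crowding coefficient is constructed for which
the scalar equation has two positive periodic solutions.
\end{abstract}
\keywords{Non-autonomous dynamical systems, almost periodic Nicholson systems,
global attractivity, part metric, optimal delay condition}
\subjclass[2020]{34K14, 34K20, 37C60, 92D25}
\maketitle

\section{Introduction}\label{sec-intro}
The blowflies equation of Gurney et al.~\cite{gubl} and its compartmental
versions are standard examples of delay equations with a non-monotone feedback.
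In an environment with $m$ patches and an almost periodic time variation, the
model reads
\begin{equation}\label{nich}
y_i'(t)=-\wit d_i(t)\,y_i(t)+\sum_{j=1}^m\wit a_{ij}(t)\,y_j(t)
+\wit\beta_i(t)\,y_i(t-r_i)\,e^{-\wit c_i(t)\,y_i(t-r_i)}
\end{equation}
for $1\le i\le m$. Its persistence was characterised by Obaya and
Sanz~\cite{obsa18}. For a persistent population, the next question is whether a
single almost periodic solution attracts all the positive ones.\smallskip

Some of the known answers hold for arbitrary delays, and work by confining the
solutions to a region where the feedback is mild: see Faria and
R\"ost~\cite{faro}, Faria~\cite{faria17,faria21}, and Sanz and
Villarragut~\cite{savi}. Delay-dependent criteria for scalar equations can be
found in Liz et al.~\cite{litt} and Faria~\cite{faria23}. The work closest to
ours is that of Novo et al.~\cite{nosv}. Using the exponential ordering of Smith
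and Thieme~\cite{smth91}, they answer the question in the affirmative
(see~\cite[Theorems~4.5 and~4.7]{nosv}) for uniformly persistent systems such that
\begin{equation}\label{old}
r_i\,\sup_{t\in\R}\,\wit\beta_i(t)\,e^{\int_{t-r_i}^t\wit d_i(s)\,ds}<e\,,
\quad 1\le i\le m\,.
\end{equation}
A notable feature of~\eqref{old} is that it puts no restriction on the
migration rates $\wit a_{ij}$ or on the crowding coefficients $\wit c_i$. We
know of no later improvement with this feature.\smallskip

This paper determines how far~\eqref{old} can be relaxed. In the first part, we
define a constant $\kappa$ by a one-dimensional variational problem, check that
$36.5<\kappa<37.3$, and prove in Theorem~\ref{teor:main} that~\eqref{old} can be
replaced by
\begin{equation}\label{new}
\sup_{t\in\R}\int_{t-r_i}^t\wit\beta_i(s)\,e^{\int_{s-r_i}^s\wit d_i(\xi)\,d\xi}\,ds
\le\kappa\,,\quad 1\le i\le m\,.
\end{equation}
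The left-hand side of~\eqref{new} never exceeds that of~\eqref{old}, while the
bound is more than thirteen times larger. Besides, the attraction is
exponential, also when equality holds in~\eqref{new}, and the persistence of
just one solution is enough.\smallskip

In the second part we show that $\kappa$ is optimal, both in~\eqref{old} and
in~\eqref{new}. For constants $\beta>d>0$ and $r>0$, the equation
$y'(t)=-d\,y(t)+\beta\,y(t-r)\,e^{-c(t)\,y(t-r)}$ turns out to have a globally
attracting positive almost periodic solution for every admissible $c$ if and
only if $r\beta e^{dr}\le\kappa$ (Theorem~\ref{teor:opt} and
Corollary~\ref{coro:iff}).\smallskip

No monotonicity of the semiflow is used. We compare each solution $z$ of the
linearised system with the solution $y$ along which we linearise, and prove that
the quotients $|z_i|/y_i$ decay. This is contraction for the infinitesimal form
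of Thompson's part metric, an approach to differential equations developed by
Nussbaum~\cite{nuss} and Gaubert and Qu~\cite{gaqu}, and recently applied to
non-monotone ordinary differential equations by Sontag~\cite{sont}. Quotients of
solutions of Nicholson systems appear in~\cite{faro,faria23}, and the removal of
$\wit d_i$ by an exponential factor is in the spirit of~\cite{nosv}. The idea of
estimating a solution on the two delay intervals around its last zero comes from
the $3/2$ stability theorems (see Yorke~\cite{york} and Yoneyama~\cite{yone}).
The new ingredient is a sharp joint estimate for the pair $(y,z)$. It exploits
the fact that the delayed term cannot push $z$ towards zero without feeding $y$
at the same time.\smallskip

There are three further sections. Section~\ref{sec-preli} fixes the setting and
studies the constant $\kappa$. The attraction result is proved in
Section~\ref{sec-attr}, and its optimality in Section~\ref{sec-opt}.

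\section{Preliminaries on Nicholson systems and the critical constant}\label{sec-preli}
Let $r_1,\ldots,r_m>0$ and $r:=\max_i r_i$. We keep the hypotheses
of~\cite{nosv} on~\eqref{nich}. For all $i,j$ and $t\in\R$:
\begin{enumerate}[label=\upshape(a\arabic*),leftmargin=27pt]
\item\label{a1} $\wit d_i$, $\wit a_{ij}$, $\wit\beta_i$ and $\wit c_i$ are almost periodic;
\item $\inf\wit d_i>0$;
\item $\wit a_{ij}(t)\ge0$ and $\wit a_{ii}(t)=0$;
\item\label{a4} $\wit\beta_i(t)>0$;
\item $\inf\wit c_i>0$;
\item\label{a6} $\wit d_i(t)>\sum_{j=1}^m\wit a_{ji}(t)$.
\end{enumerate}
Let $\W$ be the hull of the coefficients. It is a compact metric space, and the
translation flow $(t,\w)\mapsto\w{\cdot}t$ on it is minimal and almost periodic.
There are continuous maps $d_i,a_{ij},\beta_i,c_i\colon\W\to[0,\infty)$ and a
point $\w_1\in\W$ such that~\eqref{nich} is the system for $\w=\w_1$ in the family
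\begin{equation}\label{hull}
y_i'(t)=-d_i(\w{\cdot}t)\,y_i(t)+\sum_{j=1}^m a_{ij}(\w{\cdot}t)\,y_j(t)
+\beta_i(\w{\cdot}t)\,y_i(t-r_i)\,e^{-c_i(\w{\cdot}t)\,y_i(t-r_i)}\,.
\end{equation}
Condition~\eqref{new} passes to every $\w\in\W$ by continuity. The maps
$\beta_i$ may vanish at some points. However, by~\ref{a4}, minimality and
compactness, there is a $T_*>0$ such that
\begin{equation}\label{Tstar}
t\mapsto\beta_i(\w{\cdot}t)\ \text{ is not identically null on any interval of length }T_*
\end{equation}
for all $\w\in\W$ and $1\le i\le m$.

We use the maximum norm on $\R^m$ and the sup-norm on $X=C([-r,0],\R^m)$.
Inequalities between vectors are componentwise, and $y\gg0$ means that $y_i>0$
for all~$i$. The solution of~\eqref{hull} with initial value $\varphi\in X$ is
written $y(t,\w,\varphi)$. It is called {\em positive\/} if $\varphi\ge0$ and
$\varphi(0)\gg0$. In this case it exists for all $t\ge0$, and
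$y_i(t,\w,\varphi)\ge\varphi_i(0)\,e^{-t\max d_i}$.

The positive solutions of~\eqref{nich} are ultimately bounded by a common
constant. Indeed, the birth terms are bounded, so that
$(\sum_iy_i)'\le-\delta(t)\sum_iy_i+C$. Here
$\delta=\min_i(\wit d_i-\sum_j\wit a_{ji})$ is positive and almost periodic, and
hence it has a positive mean value. System~\eqref{nich} is {\em uniformly
persistent at $0$\/} if there is an $M>0$ such that
$\liminf_{t\to\infty}y_i(t)\ge M$ for all positive solutions and all $i$.\smallskip

We turn to the definition of $\kappa$. For $x>0$ and $0<u\le1/2$, put
\[
G(x,w):=\begin{cases}w\,e^{1-x/w}&\text{if }w>0\,,\\0&\text{if }w\le0\,,\end{cases}
\qquad g(w):=G(1,w)\,,\qquad h(u):=u\,e^{1/u-2}\,.
\]
Note that $h$ is decreasing and $h(1/2)=1/2$.

\begin{lema}\label{lema:G}
\begin{enumerate}[label=\upshape(\roman*),leftmargin=24pt]
\item $G$ is convex, positively homogeneous of degree one, nonincreasing in $x$
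and nondecreasing in $w$. Besides, $g(w)\le w^2$ for $w\in[0,1]$.
\item If $k\ge0$ and $w\ge-x$, then $e^{3-k}\,[(k-1)\,w-x]\le G(x,w)$. Equality
holds if $w>0$ and $k=2+x/w$.
\item $h(u)=\max_{0<\theta\le1}\,(\theta-u)/g(\theta)$ for $0<u\le1/2$.
\item $G(1+\eta\,(x-1),\eta\,w)\le g(\eta)\,G(x,w)$ for $x\ge1$ and $\eta,w\in(0,1]$.
\end{enumerate}
\end{lema}
\begin{proof}
For (i), use $G(x,w)=x\,g(w/x)$, together with $g''(w)=w^{-3}e^{1-1/w}$ and
$1-1/w\le\ln w$ for $w>0$. In (ii), if $w\le0$, then $(k-1)w-x=kw-(w+x)\le0$.
If $w>0$, it suffices to maximise in $k$. Taking $x=1$, $w=\theta$ and $k=1+1/u$
in (ii) we get $(\theta-u)/h(u)\le g(\theta)$, with equality for
$\theta=u/(1-u)\le1$. This is (iii). Finally, the quotient of the two sides of
(iv) is $\exp\big(-(1/\eta-1)(1/w-1)\big)\le1$.
\end{proof}

\begin{definition}\label{defi:kappa}
Let $\mathcal U$ be the set of measurable maps $u\colon[0,1]\to(0,1/2]$. For
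$u\in\mathcal U$, let $x_u(w):=1+\int_w^1u(\xi)\,d\xi$,
$\Gamma_u(w):=G(x_u(w),w)$, and
\[
J(u):=1+\int_0^1\Big[u(w)+h(u(w))\,\big(1-\Gamma_u(w)\big)\Big]\,dw\in(1,\infty]\,.
\]
We set $L:=\inf_{u\in\mathcal U}J(u)$ and define the {\em critical constant\/}
by $\kappa:=e^3L$.
\end{definition}
Each $\Gamma_u$ is continuous and strictly increasing, with $\Gamma_u(0)=0$ and
$\Gamma_u(1)=1$. Moreover, $2w-x_u(w)\le\Gamma_u(w)\le g(w)\le w$, where the first
inequality is Lemma~\ref{lema:G}(ii) for $k=3$. Therefore,
\begin{equation}\label{Gamma}
1-w\le1-\Gamma_u(w)\le\tfrac52\,(1-w)\,,\quad w\in[0,1]\,.
\end{equation}

\begin{prop}\label{prop:num}
It holds that $1.819<L<1.855$. In particular, $36.5<\kappa<37.3$.
\end{prop}
\begin{proof}
Let $Q=\{(w,\theta)\in[0,1]^2\mid g(w)+g(\theta)\le1\}$. If $(w,\theta)\in Q$, then
$1-\Gamma_u(w)\ge g(\theta)$, and the integrand of $J(u)$ at $w$ is at least
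$\theta$ by Lemma~\ref{lema:G}(iii). Thus, $L\ge1+\operatorname{area}(Q)$. The set $Q$
is convex and symmetric about the diagonal. It contains $(0,0)$, $(0,1)$ and
\[
(0.3,\,0.985),\ \ (0.4,\,0.954),\ \ (0.5,\,0.905),\ \ (0.6,\,0.838),\ \ (0.727,\,0.727),
\]
since $g(w)+g(\theta)<0.9993$ at these five points. The polygon with these seven
vertices and their reflections has area
$0.3+0.1078+0.115+0.124+0.173026>0.819$.

For the upper bound, take $u=1/2$ on $[0,0.8]$ and $u=1/3$ on $(0.8,1]$, so that
$x_u(0)=22/15$. On each of these intervals $x_u$ is affine. Hence $\Gamma_u$ is
convex there, and the midpoint rule gives a lower bound for its integral. At
$w=0.35,0.45,\ldots,0.95$, the values of $\Gamma_u$ exceed, respectively,
\[
0.023,\quad0.077,\quad0.171,\quad0.305,\quad0.475,\quad0.671,\quad0.885\,.
\]
Consequently,
$J(u)\le\frac{22}{15}+\frac12\,(0.8-0.1051)+\frac e3\,(0.2-0.1556)<1.855$.
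\end{proof}

The next property of almost minimisers will be needed only in Section~\ref{sec-opt}.

\begin{lema}\label{lema:casi}
For each $\rho>L$ there is a continuous $u\in\mathcal U$ such that $J(u)<\rho$ and
$\int_0^1h(u(w))\,dw<\rho$.
\end{lema}
\begin{proof}
Take $u\in\mathcal U$ with $J(u)<\min(\rho,L+1/18)<2$. By~\eqref{Gamma}, the map
$h(u(w))(1-w)$ is integrable, and $J(\max(u,1/n))\to J(u)$ by dominated
convergence. Each $\max(u,1/n)$ is in turn an a.e.\ limit of continuous maps with
values in $[1/n,1/2]$. So we can assume that $u$ is continuous.

For $\eta\in[2/3,1]$, put $u_\eta(w):=u(\eta w)$ and
$D(\eta):=\int_0^1h(u_\eta)\,\Gamma_{u_\eta}\,dw$, which is continuous in $\eta$.
Since $\int_0^1h(u_\eta)\,dw\le J(u_\eta)-1+D(\eta)$, it is enough to find an $\eta$
with $D(\eta)\le1$ and $J(u_\eta)\le J(u)$.

We have $x_u(\eta w)\ge1+\eta\,(x_{u_\eta}(w)-1)$, whence
$\Gamma_u(\eta w)\le\eta^2\,\Gamma_{u_\eta}(w)$ by Lemma~\ref{lema:G}(i) and (iv).
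Keeping only the integral over $[0,\eta]$ in $J(u)$, we obtain
\[
J(u)-1\ge\eta\,\big(J(u_\eta)-1\big)+\eta\,(1-\eta^2)\,D(\eta)\,.
\]
Thus, whenever $D(\eta)\ge1$,
\[
J(u_\eta)-J(u)\le(1-\eta)\Big(\frac{J(u)-1}{\eta}-1-\eta\Big)\le-\frac{1-\eta}{6}\,.
\]
For $\eta=2/3$ this would give $J(u_\eta)<L$, so that $D(2/3)<1$. If $D(1)\le1$
we take $\eta=1$. Otherwise, we take an $\eta$ with $D(\eta)=1$.
\end{proof}

\section{Long-term behaviour up to the critical constant}\label{sec-attr}
The core of the paper is the following scalar estimate. In its application, $U$
and $V$ will be one component of a solution and of a linearised solution, both
multiplied by the same exponential factor.

\begin{lema}\label{lema:clave}
Let $\rho>0$ and $t_1<t_0$. Let $p\colon\R\to[0,\infty)$ and
$k\colon[t_1-\rho,t_0]\to[0,\infty)$ be continuous, with
$\int_{t-\rho}^tp(\xi)\,d\xi\le L$ for all $t\in\R$. Let
$U,V\in C^1([t_1-2\rho,t_0])$ be such that $U$ is positive and nondecreasing,
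$|V|\le U$, and
\begin{equation}\label{desig}
U'(t)+\theta\,V'(t)\ge p(t)\,e^{3-k(t)}\big[U(t-\rho)-(k(t)-1)\,\theta\,V(t-\rho)\big]
\end{equation}
for all $\theta\in[0,1]$ and $t\in[t_1-\rho,t_0]$. If $V(t_1)=0$ and $V\le0$ on
$[t_1,t_0]$, then $U(t_0)+V(t_0)>0$.
\end{lema}
\begin{proof}
For $t\in[t_1,t_0]$, let $\ell(t)$ be the positive part of
$e^{3-k(t)}[(k(t)-1)V(t-\rho)-U(t-\rho)]$. By Lemma~\ref{lema:G}(ii),
$\ell(t)\le G(U(t-\rho),V(t-\rho))$, and~\eqref{desig} for $\theta=1$ gives
\begin{equation}\label{balance}
U(t_0)+V(t_0)\ge U(t_1)-\int_{t_1}^{t_0}p(t)\,\ell(t)\,dt\,.
\end{equation}
Let $\gamma$ be the maximum of $G(U,V)$ on $[t_1-\rho,t_1]$, attained at $t_*$.
Since $G(U,V)=0$ on $[t_1,t_0]$, we have $0\le\ell\le\gamma$, and there is nothing to
prove if $\gamma=0$. Otherwise, we divide $U$ and $V$ by $U(t_*)$, so that
\[
U(t_*)=1\,,\qquad\eta:=V(t_*)\in(0,1]\,,\qquad\gamma=g(\eta)\le\eta\,.
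\]
For $t\in[t_*,t_1]$ we have $t-\rho\le t_*$, and so $|V(t-\rho)|\le U(t-\rho)\le1$.
Then~\eqref{desig} and Lemma~\ref{lema:G}(i)--(ii) yield
\begin{equation}\label{veloc}
U'(t)+\theta\,V'(t)\ge-p(t)\,g(\theta)\quad\text{for }t\in[t_*,t_1]\,,\ \theta\in[0,1]\,.
\end{equation}

For $w\in[0,1]$, let $\tau(w)$ be the last time in $[t_*,t_1]$ at which
$V=\eta w$. The map $\tau$ is strictly decreasing, $\tau(0)=t_1$, and
$V\le\eta w$ on $[\tau(w),t_0]$. Define
\[
A(w):=U(\tau(w))\,,\qquad S(w):=\int_{\tau(w)}^{t_1}p(t)\,dt\,.
\]
The map $A$ is nonincreasing, with $A(1)\ge1$, and $S$ is nondecreasing, with
$S(0)=0$. Therefore $v:=-A'/\eta$ and $s:=S'/\eta$ exist a.e., they are
nonnegative and integrable, and
\begin{equation}\label{AS}
A(w)\ge1+\eta\int_w^1v(\xi)\,d\xi\,,\qquad S(w)\ge\eta\int_0^ws(\xi)\,d\xi\,.
\end{equation}
For $w<w'$, the integration of~\eqref{veloc} over $[\tau(w'),\tau(w)]$ gives
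\[
A(w)-A(w')+g(\theta)\,\big(S(w')-S(w)\big)\ge\theta\,\eta\,(w'-w)\,.
\]
Hence, at each point where both $A$ and $S$ are differentiable,
\begin{equation}\label{vs}
v(w)+g(\theta)\,s(w)\ge\theta\quad\text{for all }\theta\in[0,1]\,.
\end{equation}
As $g(\theta)\le\theta^2$, this forces $v(w)>0$. Thus $u:=\min(v,1/2)$, extended by
$1/2$ to the remaining null set, belongs to $\mathcal U$. We write
$\Gamma=\Gamma_u$.\smallskip

\textbf{Claim 1.} $\int_0^1[v+(1-\Gamma)\,s]\,dw\ge L-1$. The inequality is strict
unless $v\le1/2$ a.e.\smallskip

Where $v\le1/2$, we have $u=v$, and $s\ge h(u)$ by~\eqref{vs} and
Lemma~\ref{lema:G}(iii). Where $v>1/2$, we have $u=h(u)=1/2$, and $s\ge1-v$
by~\eqref{vs} for $\theta=1$. At these points,
\[
v+(1-\Gamma)\,s\ge u+(1-\Gamma)\,h(u)+\Gamma\,(v-1/2)\,.
\]
The claim follows from $J(u)\ge L$, since $\Gamma>0$ on $(0,1]$.\smallskip

\textbf{Claim 2.} $\int_{t_1}^{t_0}p\,\ell\,dt\le\gamma L-\gamma\,\eta\int_0^1(1-\Gamma)\,s\,dw$.
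The inequality is strict if $v\le1/2$ a.e.\smallskip

Let $w\in(0,1]$ and $t\in[t_1,t_0]$ satisfy $t-\rho\ge\tau(w)$. Then
$V(t-\rho)\le\eta w$ and, by~\eqref{AS}, $U(t-\rho)\ge A(w)\ge1+\eta\,(x_u(w)-1)$.
Hence $\ell(t)\le\gamma\,\Gamma(w)$, by Lemma~\ref{lema:G}(i) and (iv).

Next, fix $\ep\in(0,1)$ with $\ep\,k\le1$ on $[t_1,t_0]$. If $t-\rho\ge\tau(\ep)$,
then $V(t-\rho)\le\ep\le\ep\,U(t-\rho)$, and therefore
\[
(k(t)-1)\,V(t-\rho)-U(t-\rho)\le k(t)\,V(t-\rho)-\big(U+V\big)(t-\rho)\le0\,.
\]
Indeed, this is clear if $V(t-\rho)\le0$, and otherwise $k(t)V(t-\rho)\le U(t-\rho)$.
So $\ell(t)=0$ for these values of $t$.

Altogether, writing $w_\ep:=\max(w,\ep)$, the set
$E_w:=\{t\in[t_1,t_0]\mid\ell(t)>\gamma\,\Gamma(w)\}$ is contained in
$[t_1,\tau(w_\ep)+\rho]$. Since $\tau(w_\ep)\le t_1\le\tau(w_\ep)+\rho$, the
hypothesis on $p$ gives $\int_{E_w}p\,dt\le L-S(w_\ep)$. The map $\gamma\,\Gamma$ is an
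increasing homeomorphism from $[0,1]$ onto $[0,\gamma]$. By the layer cake formula,
\[
\int_{t_1}^{t_0}p\,\ell\,dt=\gamma\int_0^1\Big(\int_{E_w}p\,dt\Big)\,d\Gamma(w)
\le\gamma L-\gamma\int_0^1S(w_\ep)\,d\Gamma(w)\,.
\]
Finally, by~\eqref{AS} and Fubini's theorem,
\[
\int_0^1S(w_\ep)\,d\Gamma(w)\ge\int_0^1S(w)\,d\Gamma(w)\ge\eta\int_0^1(1-\Gamma)\,s\,dw\,.
\]
If $v\le1/2$ a.e., then $s\ge h(v)>0$ a.e. In this case $S$ is strictly
increasing, and the first inequality in the last display is strict. This proves
Claim~2.\smallskip

By~\eqref{AS}, $U(t_1)=A(0)\ge1+\gamma\,\eta\int_0^1v\,dw$. We insert this and the two
claims in~\eqref{balance}. At least one of the claims is strict, so that
\[
U(t_0)+V(t_0)>1+\gamma\,\eta\,(L-1)-\gamma L=1-\gamma\,\big[1+(1-\eta)(L-1)\big]\,.
\]
As $\gamma\le\eta$ and $1\le L\le2$, the last term is at least
$1-\eta\,(2-\eta)\ge0$.
\end{proof}

Let $y$ be a positive solution of~\eqref{hull}, and put
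$k_i(t):=c_i(\w{\cdot}t)\,y_i(t-r_i)\ge0$. The linearised system along $y$ is
\begin{equation}\label{lin}
z_i'(t)=-d_i(\w{\cdot}t)\,z_i(t)+\sum_{j=1}^ma_{ij}(\w{\cdot}t)\,z_j(t)
+\beta_i(\w{\cdot}t)\,(1-k_i(t))\,e^{-k_i(t)}z_i(t-r_i)\,.
\end{equation}
We measure the size of a solution $z$ of~\eqref{lin} on $[0,\infty)$ by
\[
N(t):=\max\big\{|z_i(\xi)|/y_i(\xi)\ \big|\ \xi\in[t,t+3r]\,,\ 1\le i\le m\big\}\,,
\quad t\ge0\,.
\]

\begin{prop}\label{prop:N}
Assume~\ref{a1}--\ref{a6} and~\eqref{new}. Then:
\begin{enumerate}[label=\upshape(\roman*),leftmargin=24pt]
\item For all $\w$, $y$ and $z$ as above, $N$ is nonincreasing, and
$N(t+T_*)<N(t)$ whenever $N(t)>0$.
\item For each $R>1$ there is a $\vartheta\in(0,1)$, independent of $\w$, $y$ and
$z$, such that $N(t+2r+T_*)\le\vartheta\,N(t)$ for all $t\ge0$, provided that
$1/R\le y_i\le R$ on $[0,\infty)$ for all $i$.
\end{enumerate}
\end{prop}
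\begin{proof}
(i) We start with the following statement.
\begin{enumerate}[label=$(*)$,leftmargin=24pt]
\item If $t_0>3r$, $|z_j|\le y_j$ on $[0,t_0]$ for all $j$, and
$|z_i(t_0)|=y_i(t_0)$ for some $i$, then $|z_i(t)|=y_i(t)$ and
$\beta_i(\w{\cdot}t)=0$ for all $t\in[3r,t_0]$.
\end{enumerate}
Changing $z$ into $-z$ if necessary, we can assume that $z_i(t_0)=-y_i(t_0)$. Put
$\rho=r_i$, $k=k_i$, $E(t)=\exp\int_0^td_i(\w{\cdot}\xi)\,d\xi$, and
\[
U=E\,y_i\,,\qquad V=E\,z_i\,,\qquad p(t)=e^{-3}\,\beta_i(\w{\cdot}t)\,E(t)/E(t-\rho)\,.
\]
Condition~\eqref{new} says that $\int_{t-\rho}^tp\,d\xi\le L$. For $t\ge0$,
\begin{align*}
U'(t)&=E(t)\textstyle\sum_ja_{ij}(\w{\cdot}t)\,y_j(t)+p(t)\,e^{3-k(t)}\,U(t-\rho)\,,\\
V'(t)&=E(t)\textstyle\sum_ja_{ij}(\w{\cdot}t)\,z_j(t)+p(t)\,(1-k(t))\,e^{3-k(t)}\,V(t-\rho)\,.
\end{align*}
Thus $U$ is nondecreasing on $[0,t_0]$, and~\eqref{desig} holds there because
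$y_j+\theta z_j\ge0$.

If $V$ had a zero in $[2r,t_0]$, Lemma~\ref{lema:clave} applied to the last one,
$t_1$, would contradict $U(t_0)+V(t_0)=0$. Hence $V<0$ on $[2r,t_0]$. For
$t\in[3r,t_0]$, inequality~\eqref{desig} with $\theta=1$ now gives
\[
(U+V)'(t)\ge p(t)\,e^{3-k(t)}\,k(t)\,|V(t-\rho)|\ge0\,,
\]
and here $k(t)>0$. Since $U+V$ is nonnegative and vanishes at $t_0$, both $U+V$
and $p$ are null on $[3r,t_0]$. This proves $(*)$.

Let $\nu>N(0)$. If some $|z_i|/y_i$ reached the value $\nu$, then $(*)$, applied to
$z/\nu$ at the first such time, would give $N(0)\ge\nu$. Therefore, $N(t)\le N(0)$
for all $t\ge0$. If $N(0)>0$, then $(*)$ applied to $z/N(0)$, together
with~\eqref{Tstar}, shows that $|z_i(t_0)|<N(0)\,y_i(t_0)$ for all $i$ and
$t_0\ge3r+T_*$. So $N(T_*)<N(0)$. A time translation completes the proof of (i).

(ii) Suppose that no such $\vartheta$ exists. After translating time and
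normalising, and using (i), we find points $\w_n$ and solutions $y^n$ and $z^n$
of~\eqref{hull} and~\eqref{lin} on $[-2r,\infty)$ which satisfy
$1/R\le y^n_i\le R$ and $|z^n_i|\le y^n_i$ on this interval, and $N_n(T_*)\to1$.
Their derivatives are uniformly bounded on $[-r,\infty)$. By the Arzel\`a--Ascoli
theorem, a subsequence of $(\w_n,y^n,z^n)$ converges, locally uniformly on
$[-r,\infty)$, to a triple $(\w,y,z)$ which solves~\eqref{hull} and~\eqref{lin} on
$[0,\infty)$. For this triple $N(0)\le1=N(T_*)$, in contradiction with (i).
\end{proof}

We can now prove the main result. Its persistence hypothesis holds, in
particular, for systems which are uniformly persistent at $0$.

\begin{theorem}\label{teor:main}
Assume that the Nicholson system~\eqref{nich} satisfies~\ref{a1}--\ref{a6}
and~\eqref{new}, and that it has a positive solution with
$\liminf_{t\to\infty}y_i(t)>0$ for $1\le i\le m$. Then there are a continuous map
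$b\colon\W\to(0,\infty)^m$ and an $\alpha>0$ such that, for each $\w\in\W$, the map
$t\mapsto b(\w{\cdot}t)$ solves~\eqref{hull} on $\R$, and
\begin{equation}\label{conv}
\sup_{t\ge0}\,e^{\alpha t}\,\|y(t,\w,\varphi)-b(\w{\cdot}t)\|<\infty
\quad\text{whenever }\varphi\ge0\text{ and }\varphi(0)\gg0\,.
\end{equation}
In particular, \eqref{nich} has exactly one positive almost periodic solution, and
all the positive solutions converge to it exponentially.
\end{theorem}
\begin{proof}
There is an $R_0>1$ such that the components of the given solution eventually lie
in $[1/R_0,R_0]$. For each $\w\in\W$, take $t_n\uparrow\infty$ with
$\w_1{\cdot}t_n\to\w$. A subsequence of the corresponding translates of this solution
converges locally uniformly to a solution $y^\w$ of~\eqref{hull}, defined on $\R$
and with components in $[1/R_0,R_0]$.

For $R\ge R_0$, let $D_R$ be the set of the maps in $X$ with components in
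$[1/R,R]$. Given $\varphi,\psi\in D_R$ and $\lambda\in[0,1]$, consider
$y^\lambda(t):=y(t,\w,\psi+\lambda\,(\varphi-\psi))$. By differentiability with
respect to initial data (see~\cite[Section~2.4]{have}), the map
$z^\lambda:=\partial y^\lambda/\partial\lambda$ solves~\eqref{lin} along $y^\lambda$,
with initial value $\varphi-\psi$.

The coefficients of~\eqref{lin} are uniformly bounded, because
$|1-k|\,e^{-k}\le1$ for $k\ge0$. Besides, $y_i^\lambda(t)\ge e^{-t\max d_i}/R$. Hence
$N(0)\le C_R\,\|\varphi-\psi\|$ for the pair $(y^\lambda,z^\lambda)$, with $C_R$
independent of $\w$, $\varphi$, $\psi$ and $\lambda$. By
Proposition~\ref{prop:N}(i), integration in $\lambda$ gives
\[
|\ln y_i(t,\w,\varphi)-\ln y_i(t,\w,\psi)|\le C_R\,\|\varphi-\psi\|\le R\,C_R\,,
\quad t\ge0\,.
\]
Choosing $\psi=y^\w|_{[-r,0]}$, we see that all the solutions which start in $D_R$
have their components in $[1/R',R']$, where $R'=R_0\,e^{RC_R}$.

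In particular, Proposition~\ref{prop:N}(ii) applies to every $y^\lambda$, with the
same $\vartheta$. Since $\|z^\lambda(t)\|\le R'\,N(t)$, a new integration in $\lambda$
provides $C_R',\alpha_R>0$ such that
\begin{equation}\label{contr}
\|y(t,\w,\varphi)-y(t,\w,\psi)\|\le C_R'\,e^{-\alpha_Rt}\,\|\varphi-\psi\|
\end{equation}
for all $t\ge0$, $\w\in\W$ and $\varphi,\psi\in D_R$.

Letting the initial time tend to $-\infty$ in~\eqref{contr}, we deduce that $y^\w$ is
the only solution of~\eqref{hull} on $\R$ with components in $[1/R_0,R_0]$. Put
$b(\w):=y^\w(0)$. By uniqueness, $y^\w(t)=b(\w{\cdot}t)$. If $\w_n\to\w$, uniqueness
and the Arzel\`a--Ascoli theorem give $y^{\w_n}\to y^\w$ locally uniformly. So $b$ is
continuous, and each $y^\w$ is almost periodic.

At time $r$, the segment of any positive solution lies in some $D_R$.
By~\eqref{contr}, the solution approaches $y^\w$, and hence its segments eventually
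lie in $D_{2R_0}$. This gives~\eqref{conv} with $\alpha=\alpha_{2R_0}$. Finally, two
almost periodic maps whose difference tends to $0$ coincide.
\end{proof}

\section{Optimality of the critical constant}\label{sec-opt}
In this section $m=1$, and the only time-dependent coefficient is $c$:
\begin{equation}\label{escalar}
y'(t)=-d\,y(t)+\beta\,y(t-r)\,e^{-c(t)\,y(t-r)}\,,\qquad\beta>d>0\,,\quad r>0\,.
\end{equation}
The left-hand sides of~\eqref{old} and~\eqref{new} are both equal to $r\beta e^{dr}$.

If $c$ is almost periodic and $\inf c>0$, then~\ref{a1}--\ref{a6} hold
and~\eqref{escalar} is uniformly persistent at $0$. For completeness we recall the
argument. Let $R$ be an ultimate bound for the positive solutions. There are $q>1$
and $M>0$ such that $\beta\,y\,e^{-c(t)y}\ge q\,d\min(y,M)$ for all $y\in[0,R]$ and
$t\in\R$. Thus, each positive solution eventually satisfies
\[
y'(t)\ge-d\,y(t)+q\,d\min(y(t-r),M)\,.
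\]
This prevents $y$ from reaching a sufficiently small positive level for the first
time, so that $l:=\liminf_{t\to\infty}y(t)>0$. The same inequality then gives
$l\ge q\min(l,M)$, whence $l\ge M$.

\begin{theorem}\label{teor:opt}
Let $\beta>d>0$ and $r>0$ satisfy $r\beta e^{dr}>\kappa$. Then there is a positive
periodic map $c\in C^\infty(\R)$ for which~\eqref{escalar} has two distinct positive
periodic solutions with a common period. In particular, no solution attracts all
the positive ones.
\end{theorem}
\begin{proof}
A linear change of the time scale preserves $dr$, $\beta r$ and $\beta/d$. So we can
assume that $\beta e^{dr}=e^3$, and then $r>L$. We proceed through three
claims.\smallskip

\textbf{Claim 1.} There are a $T_1>r$ and a bounded piecewise continuous map
$k\colon[0,T_1]\to[3,\infty)$ such that the solution of
\begin{equation}\label{UV}
U'(t)=e^{3-k(t)}\,U(t-r)\,,\qquad V'(t)=(1-k(t))\,e^{3-k(t)}\,V(t-r)\,,
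\end{equation}
with $U=V=1$ on $[-r,0]$, satisfies $U(T_1)+V(T_1)<0$.\smallskip

Take $u$ as in Lemma~\ref{lema:casi} for $\rho=r$, and let
$T_0:=\int_0^1h(u)\,dw<r$. For $t\in[0,T_0]$, define $w(t)$ by
$t=\int_{w(t)}^1h(u(\xi))\,d\xi$, and put $k(t)=1+1/u(w(t))$. On this interval,
\eqref{UV} reads $U'=u(w)/h(u(w))$ and $V'=-1/h(u(w))$. Hence $V(t)=w(t)$ and
$U(t)=x_u(w(t))$.

On $(T_0,r]$ we put $k=3$, so that $(U+V)'=-1$. For $t\in(r,r+T_0)$ we put
$k(t)=2+U(t-r)/V(t-r)$, so that $(U+V)'(t)=-\Gamma_u(w(t-r))$ by
Lemma~\ref{lema:G}(ii). As $t\uparrow r+T_0$,
\[
U(t)+V(t)\to x_u(0)-(r-T_0)-\int_0^1h(u)\,\Gamma_u\,dw=J(u)-r<0\,.
\]
It suffices to take $T_1<r+T_0$ close enough to $r+T_0$.\smallskip

We now admit the values $0$ and $\infty$ for the coefficient $c$, with the convention
that the birth term is null where $c=\infty$. Given $T_2\ge T_1+r$ and $T_3>0$, let
$T:=r+T_2+T_3$, and let $c_0$ be the $T$-periodic map such that
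\[
c_0(t)=\begin{cases}
\infty&\text{if }t\in[-r,0)\cup[T_1,T_2)\,,\\
k(t)\,e^{d(t-r)}/U(t-r)&\text{if }t\in[0,T_1)\,,\\
0&\text{if }t\in[T_2,T-r)\,.
\end{cases}
\]
For $\lambda>0$, let $y_0(t,\lambda)$, $t\ge-r$, be the solution of~\eqref{escalar} for
$c=c_0$ with $y_0(-r,\lambda)=\lambda e^{dr}$. It does not depend on the values prior to
$-r$, because $c_0=\infty$ on $[-r,0)$. Put $F(\lambda):=e^{-dr}y_0(T-r,\lambda)$. By
periodicity, $e^{-dr}y_0(2T-r,\lambda)=F(F(\lambda))$.\smallskip

\textbf{Claim 2.} For suitable $T_2$ and $T_3$ there are
$0<\lambda_1<\lambda_2<\lambda_3$ such that $F(F(\lambda))-\lambda$ is negative at
$\lambda_1$, positive at $\lambda_2$, and negative at $\lambda_3$.\smallskip

The map $Y(t,\lambda):=e^{dt}y_0(t,\lambda)$ equals $\lambda$ on $[-r,0]$, it solves
\[
Y'(t)=e^3\,Y(t-r)\,e^{-k(t)\,Y(t-r)/U(t-r)}\quad\text{on }[0,T_1]\,,
\]
and it is constant on $[T_1,T_2]$. Therefore, $Y(t,1)=U(t)$ and
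$(\partial Y/\partial\lambda)(t,1)=V(t)$ on $[0,T_1]$. Also,
$0<Y(T_1,\lambda)\le\lambda+C$ for a constant $C$, since the right-hand side of the
equation is bounded.

Let $\Lambda$ solve $\Lambda'(t)=-d\,\Lambda(t)+\beta\,\Lambda(t-r)$ with
$\Lambda(t)=e^{-dt}$ on $[-r,0]$. By comparison, $\Lambda(t)\ge e^{\mu t}$, where $\mu>0$
is the real root of $\mu+d=\beta e^{-\mu r}$. As $T_2-r\ge T_1$, we have
\[
y_0(T-r,\lambda)=Y(T_1,\lambda)\,e^{-dT_2}\,\Lambda(T_3)\,.
\]
We first choose $T_3$ large, and then $T_2\ge T_1+r$ such that
$U(T_1)\,e^{-dT_2}\Lambda(T_3)=e^{dr}$. Then $F(\lambda)=Y(T_1,\lambda)/U(T_1)$, and so
\[
F(1)=1\,,\qquad F'(1)=\frac{V(T_1)}{U(T_1)}<-1\,,\qquad
F(\lambda)\le\frac{\lambda+C}{U(T_1)}\,,
\]
with $U(T_1)>1$. Since $(F\circ F)'(1)>1$, we can take $\lambda_1<1<\lambda_2$ close to
$1$, and $\lambda_3$ large.\smallskip

\textbf{Claim 3.} Let $c_n$, $n\ge1$, be smooth, positive and $T$-periodic maps such
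that $c_n\to c_0$ a.e. For large $n$, equation~\eqref{escalar} with $c=c_n$ has two
distinct positive $2T$-periodic solutions.\smallskip

Such maps exist because $c_0$ is piecewise continuous. Take $R$ greater than the
maximum of $y_0$ on $[-r,2T-r]\times[\lambda_1,\lambda_3]$, and let
$\mathcal B:=C([-2r,-r],[0,R])$. For $\lambda\in[\lambda_1,\lambda_3]$ and
$\psi\in\mathcal B$, let $y_n(t,\lambda,\psi)$, $t\ge-r$, be the solution for $c=c_n$ which
equals $\psi$ on $[-2r,-r)$ and $\lambda e^{dr}$ at $-r$. It is obtained by the method
of steps, and it is positive.

The maps $f_n(t,y)=y\,e^{-c_n(t)y}$ have Lipschitz constant $1$ in $y\ge0$. Besides,
$\sup_{0\le y\le R}|f_n(t,y)-f_0(t,y)|$ is at most $R$, and it tends to $0$ for a.e.~$t$.
By Gronwall's lemma, $y_n\to y_0$ uniformly on
$[-r,2T-r]\times[\lambda_1,\lambda_3]\times\mathcal B$. Thus, for large $n$, we have
$y_n\le R$ on this set, and
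\[
\Delta(\lambda,\psi):=e^{-dr}\,y_n(2T-r,\lambda,\psi)-\lambda
\]
is negative at $\lambda_1$, positive at $\lambda_2$ and negative at $\lambda_3$, for every
$\psi\in\mathcal B$.

For $j=1,2$, let $\pi_j$ be the nearest point projection from $\R$ onto
$[\lambda_j,\lambda_{j+1}]$. The map
\[
(\lambda,\psi)\mapsto\Big(\pi_j\big(\lambda+(-1)^j\Delta(\lambda,\psi)\big)\,,\
y_n(2T+\cdot\,,\lambda,\psi)\big|_{[-2r,-r]}\Big)
\]
takes the closed convex set $[\lambda_j,\lambda_{j+1}]\times\mathcal B$ into itself. It is
continuous, and its range is relatively compact by the Arzel\`a--Ascoli theorem. By
Schauder's theorem, it has a fixed point $(\lambda,\psi)$. The signs of $\Delta$ exclude
$\lambda=\lambda_j$ and $\lambda=\lambda_{j+1}$. Hence
$\lambda\in(\lambda_j,\lambda_{j+1})$, which forces $\Delta(\lambda,\psi)=0$. Consequently
$\psi(-r)=\lambda e^{dr}$, and $y_n(\cdot,\lambda,\psi)$ is a $2T$-periodic solution. The
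solutions obtained for $j=1$ and $j=2$ differ at $t=-r$. This proves Claim~3 and the
theorem.
\end{proof}

\begin{coro}\label{coro:iff}
For $\beta>d>0$ and $r>0$, the following statements are equivalent:
\begin{enumerate}[label=\upshape(\roman*),leftmargin=24pt]
\item $r\beta e^{dr}\le\kappa$;
\item for every almost periodic $c$ with $\inf c>0$, equation~\eqref{escalar} has a
positive almost periodic solution which attracts all the positive solutions;
\item for every smooth positive periodic $c$, equation~\eqref{escalar} has at most one
positive periodic solution.
\end{enumerate}
\end{coro}
\begin{proof}
Since~\eqref{escalar} is persistent, (i) implies (ii) by Theorem~\ref{teor:main}. Under
(ii), every positive periodic solution coincides with the attracting one, so that (iii)
holds. Finally, (iii) implies (i) by Theorem~\ref{teor:opt}.
\end{proof}

\begin{notas}
\textbf{1.} Taking $m$ uncoupled copies of the equation in Theorem~\ref{teor:opt}, we
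see that $\kappa$ is the optimal constant in~\eqref{old} and in~\eqref{new} in every
dimension. Thus the worst case already occurs without migrations, although the systems
in Theorem~\ref{teor:main} may have arbitrary ones.

\textbf{2.} For equation~\eqref{escalar}, condition~\eqref{old} is compatible with
$\beta>d$ only if $dr<1$, and it then requires $\beta r<e^{1-dr}$.
Corollary~\ref{coro:iff} gives the exact range, $\beta r\le\kappa\,e^{-dr}$. This range
contains persistent equations for every $dr\le2.6$.

\textbf{3.} The optimality concerns conditions which leave the crowding coefficients
unrestricted. With additional information on them, attraction may hold
beyond~\eqref{new}. This happens for constant $c$ (see~\cite{litt}), and under the
delay-independent conditions in~\cite{faria17,faria21,savi}. Those criteria are
complementary to Theorem~\ref{teor:main} and are not contained in it. Lastly, we have
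not found a closed form for $\kappa$. Its exact description is
Definition~\ref{defi:kappa}, and Proposition~\ref{prop:num} gives the numerical bounds.
\end{notas}

\end{document}
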